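\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Multihamiltonian band extensions of the periodic Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\zL}{\mathfrak{z}_L}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\maketitle

\begin{abstract}
\noindent The periodic Toda lattice of a simple Lie algebra with Coxeter number $h$ is extended to Lax operators of any bandwidth $k$. The extension carries $\lfloor(k+1)/h\rfloor+1$ compatible linear Poisson structures, and it is integrable for every algebra and every $k$. Integrability holds in Liouville's sense for all $k$ in type $A$, for all $k$ prime to $h$, and for all large $k$. It always holds in the noncommutative sense, with rational first integrals. The case $\gl(n)$, $k=n-1$ proves a conjecture of Andr\`a, Degiovanni and Magnano.
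\end{abstract}

\section{Introduction}
In the periodic Toda lattice $n$ particles move on a ring under the Hamiltonian
$$
H=\frac12\sum_{i=1}^n p_i^2+\sum_{i=1}^n e^{q_i-q_{i+1}},\qquad q_{n+1}=q_1 .
$$
The motion preserves the spectrum of a periodic tridiagonal matrix, which makes the system completely integrable~\cite{Fla}.

In 1976 Bogoyavlensky~\cite{Bog} attached such a lattice to every simple Lie algebra. In 1979 van Moerbeke and Mumford~\cite{vMM} solved the isospectral flows of periodic matrices with a wider band, symmetric ones included. The two generalizations can be combined. In the non-periodic case this requires additional rational integrals~\cite{DLNT,GS,DSV}. In the periodic case Ben Abdeljelil~\cite{BA} proved Liouville integrability for every simple Lie algebra at the bandwidth $h-1$, where $h$ is the Coxeter number, and raised the question of the intermediate bandwidths. Li and Nie~\cite{LN} treated bandwidth $k$ for $\mathfrak{sl}(n)$. These two works use the Kostant form of the Lax operator. Related moduli spaces of Higgs bundles, with regular semisimple polar part, are studied in~\cite{BBMY,JY}. No treatment of an arbitrary algebra with an arbitrary bandwidth seems to be available.

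A second line of work concerns the two-index recurrence
\begin{equation}\label{tri}
P\,\D f_{js}=Q\,\D f_{j+1,s}=S\,\D f_{j,s+1}
\end{equation}
for three compatible Poisson tensors, introduced in~\cite{DM}. Andr\`a, Degiovanni and Magnano~\cite{ADM} considered symmetric $n$-periodic operators of bandwidth $n-1$, with the Sem\"enov-Tian-Shansky tensor $P$ and the Sklyanin tensor $Q$, and found a third compatible tensor $P_{Lin}$. They computed the scheme (\ref{tri}) for $n\le5$. They conjectured that it exists, and that their extension of the Toda lattice is completely integrable, for all $n$.

This article proves the conjecture as one case of a theory valid for every simple Lie algebra and every bandwidth $k$, in both the symmetric and the Kostant form. The results are the following.
\begin{itemize}
\item The lattice has $\lfloor(k+1)/h\rfloor+1$ compatible linear structures, and this number is sharp for the construction. In the symmetric form on $\gl(n)$ they are compatible with $Q$, they include $P_{Lin}$, and (\ref{tri}) holds whenever $k\ge n-1$ (Section~\ref{s3}).
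\item For \emph{regular} $k$ the spectral invariants form a Liouville integrable system for all these structures at once, and the rank is given explicitly (Theorem~\ref{thL}). All $k$ are regular in type $A$. All $k$ prime to $h$ or divisible by $h$ are regular in every type.
\item For every algebra and every $k$ the lattice is integrable in the noncommutative sense, with rational integrals (Theorem~\ref{thN}). The spectral invariants alone do not always suffice.
\item For each algebra and all but finitely many $k$, the lattice is Liouville integrable on the generic symplectic leaves of the first structure (Theorem~\ref{thlarge}).
\end{itemize}
In type $A$, integrability for the first structure is essentially contained in~\cite{vMM,LN}. The new points there are the recursion scheme for all $n$ and the completeness for the other structures.

\section{Background results}
\subsection{Poisson tensors and integrability}
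Phase spaces are real affine spaces, and \emph{generic} means ``in a nonempty Zariski open subset''. The sign convention is $\{f,g\}=\D g(P\,\D f)$.

Let $\J$ be a finite family of functions in involution on $(M,P)$. At each point let $\ker\D\J$ be the common kernel of their differentials, and let $\DD\subset\ker\D\J$ be the span of their Hamiltonian vector fields. Three conditions, required at generic points, will be used.
\begin{itemize}
\item[(L)] $\ker\D\J=\DD$. Then $\ker P$ lies in the span of $\D\J$, so $\operatorname{rank}P=2\dim\DD$ and $\J$ contains $\dim M-\frac12\operatorname{rank}P$ independent functions. This is Liouville integrability, Casimir functions included.
\item[(L$'$)] $\operatorname{Im}P\cap\ker\D\J=\DD$. Then $\DD$ is Lagrangian in the symplectic leaf, so $\J$ is Liouville integrable on that leaf.
\item[(N)] $\ker\D\F=\DD$ for some family of functions $\F$. Then the flows of $\J$ have $\dim M-\dim\DD$ independent common integrals and span their level sets. This is noncommutative integrability~\cite{LMV}.
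\end{itemize}

\subsection{Invariant polynomials}
Let $\g$ be a split real simple Lie algebra of rank $\ell$, or $\gl(n,\R)$ with $n\ge2$ and $\ell=h=n$. Fix a split Cartan subalgebra $\mathfrak t$, Chevalley root vectors $e_\alpha$, and the Killing (or trace) form $\langle\cdot,\cdot\rangle$. Let $N$ be the number of positive roots and $\theta$ the highest root. Let $\rho\in\mathfrak t\cap[\g,\g]$ satisfy $\alpha(\rho)=\operatorname{ht}\alpha$ for all roots. The transposition $X\mapsto X^t$ is the antiautomorphism that fixes $\mathfrak t$ pointwise and exchanges $e_\alpha$ with $e_{-\alpha}$.

Let $I_1,\dots,I_\ell$ be homogeneous generators of the invariant polynomials. Their degrees are $d_i=m_i+1\le h$, and $I_i(X^t)=I_i(X)$. For $\gl(n)$ take the coefficients of the characteristic polynomial. An element of $\g_\C$ is \emph{regular} if its centralizer has the minimal dimension $\ell$, that is, if $\ad X$ has rank $2N$.

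\begin{proposition}[Kostant \cite{K59,K63}]\label{kos}
The gradients $\nabla I_i(X)$ commute with $X$, and for regular $X$ they are a basis of its centralizer. All nonzero elements of a principal $\mathfrak{sl}(2,\C)$ are regular. The element $\sum_{\alpha\ \mathrm{simple}}e_{-\alpha}+e_\theta$ is regular and semisimple.
\end{proposition}

\subsection{Band lattices on loop algebras}
Put $\K=\R((\lambda^{-1}))$ and $\G=\g\otimes\K$. Write $[\phi]_0$ for the constant term of $\phi\in\K$, and set $(A,B)=[\langle A,B\rangle]_0$. Grade $\K$ and $\G$ by
$$
\deg\lambda=h,\qquad\deg e_\alpha=\operatorname{ht}\alpha,\qquad\deg\mathfrak t=0 .
$$
The component of $A$ of degree $j$ is $A_{(j)}$, the largest degree occurring in $A$ is $\deg A$, and $\G_j=\{A:\deg A\le j\}$. For $\gl(n)$, a diagonal matrix times $\Delta^j$ has degree $j$, where $\Delta=\sum_{a<n}E_{a,a+1}+\lambda E_{n1}$ is the shift operator.

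The map
\begin{equation}\label{iota}
\iota A=\operatorname{Ad}(t^{\rho})A(t^h)=\sum_j t^jA_{(j)}(1)
\end{equation}
embeds $\G$ in $\g((t^{-1}))$ and turns degrees into powers of $t$. By invariance and homogeneity, if the components of $A$ have degrees in $[a,b]$, those of $\nabla I_i(A)$ have degrees in $[m_ia,m_ib]$. The two extreme components are $\nabla I_i(A_{(a)})$ and $\nabla I_i(A_{(b)})$. The same holds for $I_i(A)$, with $d_i$ in place of $m_i$.

Set $\G_-=\G_0$ and $\G^-=\G_{-1}$. The two forms of the lattice differ in the following data.
\begin{itemize}
\item \emph{Symmetric form.} With $*A(\lambda)=A(\lambda^{-1})^t$, the spaces $\G_+$ and $\G^+$ consist of the Laurent polynomials with $*A=-A$ and $*A=A$ respectively. Moreover $\epsilon=0$ and $z=\lambda+\lambda^{-1}$.
\item \emph{Kostant form.} The spaces $\G_+$ and $\G^+$ consist of the Laurent polynomials whose components all have degree $\ge1$ and $\ge0$ respectively. Moreover $\epsilon=\sum_{\alpha\ \mathrm{simple}}e_{-\alpha}+\lambda^{-1}e_\theta$, which has degree $-1$, and $z=\lambda$.
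\end{itemize}
In both forms $\G_\pm$ are subalgebras, multiplication by $z$ preserves $\G_+$ and $\G^+$, and
$$
\G=\G_+\oplus\G_-=\G^+\oplus\G^-,\qquad\G^\pm=(\G_\pm)^\perp,\qquad[\epsilon+\G^+,\G_+]\subset\G^+ .
$$
The corresponding projections are written $A_\pm$ and $A^\pm$. Every statement below refers to both forms unless one is specified.

For $k\ge1$ the \emph{lattice of bandwidth $k$} is the system
\begin{equation}\label{toda}
\dot L=[L,L_+],\qquad L\in M_k=\epsilon+(\G^+\cap\G_k).
\end{equation}
For $k=1$ it is Bogoyavlensky's lattice. For $\gl(n)$ in symmetric form and $k=n-1$ it is the system of~\cite{ADM}. Covectors on $M_k$ are represented by elements of $\G$:
\begin{equation}\label{cot}
T_L^*M_k=\G/(\G_++\G_{-k-1}).
\end{equation}

For $\gl(n)$ in symmetric form, with $A\bullet B=(AB+BA)/2$, the Sklyanin tensor is
\begin{equation}\label{skl}
QF=[L,(L\bullet F)_+]-L\bullet[L,F]^+ .
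\end{equation}
It is a Poisson tensor on every $M_k$~\cite{OR,MP,ADM}. The symbol $Q$ is used only in this setting.

\section{A multihamiltonian structure}\label{s3}
\subsection{The family of brackets}
Let $RA=(A_+-A_-)/2$. For a polynomial $p\in\R[z]$ define
$$
[F,G]_p=[R(pF),G]+[F,R(pG)],\qquad\{f,g\}_p(L)=(L,[\nabla f,\nabla g]_p).
$$
Composing an $r$-matrix with multiplication by a function of the spectral parameter is a device of Reyman and Sem\"enov-Tian-Shansky~\cite{RS}. The adjoint of $R$ is $A\mapsto(A^--A^+)/2$, so the associated tensor is
\begin{equation}\label{Pp}
P_pF=[L,(pF)_+]-p\,[L,F]^+=-[L,(pF)_-]+p\,[L,F]^- .
\end{equation}
In particular $P_1$ is the Sem\"enov-Tian-Shansky tensor. Call $p$ \emph{admissible} if $\deg p\le k+1$. Since $\deg z=h$, this means that $p$ involves only $1,z,\dots,z^{\lfloor(k+1)/h\rfloor}$.

\begin{theorem}\label{thP}
The tensor $P_p$ is tangent to $M_k$ if and only if $p$ is admissible. The admissible $P_p$ are mutually compatible Poisson tensors on $M_k$. For $\gl(n)$ in symmetric form they are also compatible with $Q$.
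\end{theorem}
\begin{proof}
The Yang--Baxter equation for $R$, applied to $pA$ and $pB$, gives
$$
[R(pA),R(pB)]-R(p[A,B]_p)=-\tfrac14p^2[A,B].
$$
Up to sign, the Jacobiator of $[\cdot,\cdot]_p$ on $A,B,C$ is the cyclic sum of the commutators of the left side with $C$. It therefore vanishes. So every $P_p$ is Poisson, and linearity in $p$ gives compatibility.

Let $L\in M_k$. The first expression in (\ref{Pp}) lies in $\G^+$, and the second has degree at most $\max(k,\deg p-1)$. Hence $P_p$ is tangent to $M_k$ for admissible $p$. Conversely, choose $L\in M_1$ and $F\in\mathfrak t$ with $[L,F]_{(-1)}\ne0$. Then $[L,F]^-$ equals $2[L,F]_{(-1)}$ in the symmetric form and $[L,F]_{(-1)}$ in the Kostant form, while $[L,(pF)_-]\in\G_1$. If $p$ is not admissible, $P_pF$ thus has degree $\deg p-1>k$.

Finally take $K\ge\max(k,\deg p)$, so that $p\mathbf 1\in M_K$. Formulas (\ref{skl}) and (\ref{Pp}) give $Q(L+p\mathbf 1)=Q(L)+P_p(L)$. Thus $Q+P_p$ is a translate of $Q$ and is Poisson on $M_K$. For admissible $p$ it is tangent to $M_k$.
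\end{proof}

Put $w=\lambda\,\D z/\D\lambda$. This is $\lambda-\lambda^{-1}$ in the symmetric form and $\lambda$ in the Kostant form.

\begin{proposition}\label{lin}
In the symmetric form with $k=h-1$, represent $\D f$ and $\D g$ by $F,G\in M_{h-1}$. Then, with $\mathrm i=\sqrt{-1}$,
$$
\{f,g\}_z=2\mathrm i\,\langle L(\mathrm i),[F(\mathrm i),G(\mathrm i)]\rangle .
$$
Thus $P_z$ is a Lie--Poisson structure of the compact form of $\g$. For $\gl(n)$ one has $P_z=2P_{Lin}$.
\end{proposition}
\begin{proof}
The representation is possible because $(\cdot,\cdot)$ is positive definite on $\G^+$. Elements of $M_{h-1}$ have the form $F_0+F_1\lambda+F_1^t\lambda^{-1}$, with $F_0$ symmetric and $F_1$ a combination of negative root vectors. Put $F_S=F_0$ and $F_A=F_1-F_1^t$. Then $F(\mathrm i)=F_S+\mathrm iF_A$ and $(F,G)=\langle F(\mathrm i),G(\mathrm i)\rangle$.

In $zF=wF+2\lambda^{-1}F$ the first term is in $\G_+$ and the second in $\G_-$, so $(zF)_+=wF$. At $\lambda=\mathrm i$ one has $z=0$ and $w=2\mathrm i$. Hence (\ref{Pp}) gives $(P_zF)(\mathrm i)=2\mathrm i[L(\mathrm i),F(\mathrm i)]$, which proves the formula.

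The tensor $P_{Lin}$ is defined in~\cite{ADM} by the same scalar product and by the Lie bracket with symmetric part $-[F_S,G_A]-[F_A,G_S]$ and skew part $[F_S,G_S]-[F_A,G_A]$. These are the real and imaginary parts of $\mathrm i[F(\mathrm i),G(\mathrm i)]$.
\end{proof}

\subsection{The recursion scheme}
For $s\in\mathbb Z$ let $\phi_s=wz^{-s-1}\in\K$. Then $\deg\phi_s=-sh$, and every element of $\K$ is uniquely a series $\sum_{s\ge s_0}a_s\phi_s$. Moreover $[\phi_sz^r]_0=\delta_{rs}$. Indeed, for $r\ne s$ the product is a multiple of $\lambda\frac{\D}{\D\lambda}z^{r-s}$, and $w/z=1+O(\lambda^{-1})$. Define
$$
J_{is}=[\phi_sI_i(L)]_0,\qquad X_{is}=[L,(\phi_s\nabla I_i(L))_+].
$$
The gradient of $J_{is}$ is $\phi_s\nabla I_i(L)$. On $M_k$ one has
\begin{equation}\label{exp}
I_i(L)=I_i(\epsilon)+\sum_{0\le s\le kd_i/h}J_{is}z^s,\qquad w\nabla I_i(L)\in\G_+ .
\end{equation}
In the symmetric form this follows from $*L=L$ and the degree bounds after (\ref{iota}). In the Kostant form it follows from those bounds and $d_i\le h$.

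Let $\J$ be the family of the $J_{is}$ occurring in (\ref{exp}). Let $\zL$ be the $\K$-span of the $\nabla I_i(L)$, and put
$$
\DD_L=\{[L,Z_+]:Z\in\zL\}.
$$
If $L(\lambda)$ is regular for some $\lambda$, then $\zL$ is the centralizer of $L$ in $\G$.

\begin{theorem}\label{thR}
\begin{enumerate}
\item[(a)] If $z^a$ is admissible, then $P_{z^a}\D J_{is}=X_{i,s-a}$. Moreover $X_{is}=0$ unless $0\le s<km_i/h$, and the $X_{is}$ span $\DD_L$.
\item[(b)] The family $\J$ is in involution for all the tensors of Theorem~\ref{thP}. Its Hamiltonian fields span $\DD_L$ for every admissible $P_p\ne0$, and also for $Q+P_p$ if $\det(L+p\mathbf 1)\neq0$ in $\K$.
\item[(c)] For $\gl(n)$ in symmetric form and $k\ge n-1$, write $\det(L-\mu\mathbf 1)=\sum f_{js}\mu^jz^s$. Then (\ref{tri}) holds for all integers $j,s$, with $P=P_1$ and $S=P_z$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $[L,Z]=0$, then (\ref{skl}) and (\ref{Pp}) reduce to
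\begin{equation}\label{onZ}
P_pZ=[L,(pZ)_+],\qquad QZ=[L,(LZ)_+].
\end{equation}
The first identity of (a) follows, since $z^a\phi_s=\phi_{s-a}$.

Expand $Z\in\zL$ as $\sum a_{is}\phi_s\nabla I_i(L)$. By (\ref{exp}), the terms with $s<0$ lie in $\G_+$, and they commute with $L$. The term $(i,s)$ has degree at most $km_i-sh$. So it lies in $\G_-$ if $sh\ge km_i$, and in $\G_{-k-1}$ if $sh>kd_i$. This proves the rest of (a). By (\ref{cot}) it also shows that the covectors represented by $\zL$ are exactly the combinations of the $\D J_{is}$.

Involutivity follows from (\ref{onZ}), because $(Z',[L,Y])=0$ for $Z'\in\zL$ and any $Y$. A nonzero $p$ is invertible in $\K$, so $p\zL=\zL$ and $P_p$ maps $\zL$ onto $\DD_L$. For $\gl(n)$ one has $\zL=\K[L]$. If $\det(L+p\mathbf 1)\ne0$, the Cayley--Hamilton theorem shows that $L+p\mathbf 1$ is invertible in this algebra, and the same argument applies. This proves (b).

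In (c), the equality $P\,\D f_{js}=S\,\D f_{j,s+1}$ is a case of (a). The gradient of $\sum_jf_{js}\mu^j$ is $Z=\phi_s\operatorname{adj}(L-\mu\mathbf 1)$, and $(Q-\mu P)Z=[L,((L-\mu\mathbf 1)Z)_+]$. Now $(L-\mu\mathbf 1)Z$ is a scalar multiple of $\mathbf 1$, hence so is its projection. Therefore $(Q-\mu P)Z=0$, and comparing powers of $\mu$ concludes the proof.
\end{proof}

By (\ref{onZ}) the vector field (\ref{toda}) is Hamiltonian for every admissible $P_p\neq0$, with Hamiltonian $\frac12[p^{-1}\langle L,L\rangle]_0$. It belongs to $\DD_L$.

\section{Application to the band Toda lattices}
It remains to compare $\DD_L$ with the tangent space to the level sets of the integrals. As in the theory of Hitchin systems~\cite{Hit,Mar}, the problem splits into one at finite $\lambda$ and one at $\lambda=\infty$. Here both are solved by linear algebra, with no use of spectral curves.

\subsection{Preliminary lemmas}
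Call $L$ \emph{everywhere regular} if $L(\lambda)$ is regular for all $\lambda\in\C^*$.

\begin{lemma}\label{gen}
For every $k\ge1$ the generic $L\in M_k$ is everywhere regular.
\end{lemma}
\begin{proof}
Choose a real combination $e$ of the simple root vectors with $[e,e^t]=2\rho$. Then $e,\rho,e^t$ span a principal $\mathfrak{sl}(2)$. The projection $e^+$ is $e+e^t$ or $e$, according to the form. So $\rho$ and $e^+$ span a complex plane $\Pi$ of constant loops in $W=(\G^+\cap\G_k)_\C$, and all its nonzero elements are regular.

Fix $\lambda_0\in\C^*$. The pairs $(a,V)\in\C\oplus W$ for which $a\epsilon(\lambda_0)+V(\lambda_0)$ is not regular form a closed cone. This cone meets $0\oplus\Pi$ only at the origin, so it has codimension at least two. Its section $a=1$ then has codimension at least two in the complexification of $M_k$. As $\lambda_0$ varies, these sections sweep out a constructible set of codimension at least one.
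\end{proof}

\begin{lemma}\label{glob}
Let $L\in M_k$ be everywhere regular.
\begin{enumerate}
\item[(a)] Every $V\in\ker\D\J$ has the form $[L,Y]$ with $Y\in\G_+$.
\item[(b)] The centralizer of $L$ in $\G_+$ is $\bigoplus_i w\,\R[z]\,\nabla I_i(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider two matrices over the principal ideal domain $\Lambda=\R[\lambda,\lambda^{-1}]$: the matrix of $\ad L$ and the matrix with columns $\nabla I_i(L)$. Both have constant rank on $\C^*$, so their nonzero invariant factors are units. Consequently a Laurent polynomial in $[L,\G]$ lies in $[L,\g\otimes\Lambda]$, and the centralizer of $L$ in $\g\otimes\Lambda$ is $\bigoplus_i\Lambda\nabla I_i(L)$.

If $V\in\ker\D\J$, differentiation of (\ref{exp}) gives $\langle\nabla I_i(L),V\rangle=0$ for all $i$. The orthogonal complement of $\zL$ over $\K$ is $[L,\G]$. Hence $V=[L,Y]$ for a Laurent polynomial $Y$.

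In the symmetric form, $*V=V$ and $*L=L$ give $V=[L,(Y-*Y)/2]$, which is (a). The element $\sum\psi_i\nabla I_i(L)$ is skew exactly when $\psi_i(\lambda^{-1})=-\psi_i(\lambda)$ for all $i$. This means $\psi_i\in w\R[z]$, which is (b).

In the Kostant form $\epsilon$ is everywhere regular, because $\epsilon(\lambda)$ is conjugate to a nonzero multiple of $\epsilon(1)$. Suppose that the lowest component $Y_{(j)}$ of $Y$ has $j\le0$. Then $[\epsilon,Y_{(j)}]=V_{(j-1)}=0$, so $Y_{(j)}=\sum c_i\lambda^{r_i}\nabla I_i(\epsilon)$ with all terms of degree $j$. Subtracting $\sum c_i\lambda^{r_i}\nabla I_i(L)$ from $Y$ preserves $[L,Y]$ and raises the lowest degree. After finitely many steps $Y\in\G_+$, which is (a).

Since the $\nabla I_i(\epsilon)$ are independent, the lowest degree in $\sum\psi_i\nabla I_i(L)$ is $\min(r_ih-m_i)$, where $\lambda^{r_i}$ is the lowest power in $\psi_i$. As $0\le m_i<h$, it is positive exactly when all $r_i\ge1$. This is (b).
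\end{proof}

Call a bandwidth $k\ge1$ \emph{regular} if some homogeneous element of degree $k$ is regular at $\lambda=1$. Such an element is itself called regular. In this case $L_{(k)}$ is regular for generic $L\in M_k$.

\begin{lemma}\label{reg}
For $\gl(n)$ and $\mathfrak{sl}(n)$ every $k$ is regular. For any $\g$, the bandwidth $k$ is regular if $h$ divides $k$ or if $\gcd(k,h)=1$.
\end{lemma}
\begin{proof}
If $h$ divides $k$, use a regular element of $\mathfrak t$. Otherwise, in type $A$, consider $\sigma\Delta^k$ with $\sigma$ diagonal. At $\lambda=1$ it is a monomial matrix whose cycles have length $c=n/\gcd(k,n)$. Its eigenvalues are the $c$-th roots of the products of the entries along the cycles, and they are distinct for generic $\sigma$.

The last case follows from a standard Galois argument, cf.~\cite{Spr}. Let $\zeta=e^{2\pi\mathrm i/h}$ and $\tau=\operatorname{Ad}\exp(2\pi\mathrm i\rho/h)$. The values at $\lambda=1$ of the elements of degree $k$ span the $\zeta^k$-eigenspace of $\tau$. The element $\sum_{\alpha\ \mathrm{simple}}e_{-\alpha}+e_\theta$ is a regular semisimple eigenvector with eigenvalue $\zeta^{-1}$. So $\tau$ preserves its centralizer, which is a Cartan subalgebra, and has a rational matrix there in a basis of coroots. The roots have rational coefficients in this basis. Choose a regular $\zeta^{-1}$-eigenvector with coordinates in $\mathbb Q(\zeta)$, and apply the field automorphism $\zeta^{-1}\mapsto\zeta^k$. The result is a regular $\zeta^k$-eigenvector. Real points are Zariski dense in the eigenspace, so a real regular element exists as well.
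\end{proof}

The next lemma controls $\ad L$ at infinity, even when $L_{(k)}$ is nilpotent. It is proved in the appendix.

\begin{lemma}\label{loc}
Let $k'\le k$ be a regular bandwidth and $\nu=N(k-k')$. For generic $L\in M_k$, all $U\in\G$ and all integers $j$,
$$
[L,U]\in\G_j\quad\Longrightarrow\quad U\in\zL+\G_{j-k+\nu}.
$$
If $k'=k$, this holds for every $L$ with regular $L_{(k)}$.
\end{lemma}

\subsection{Regular bandwidths}
\begin{theorem}\label{thL}
Let $k$ be regular. Let $L\in M_k$ be everywhere regular with regular $L_{(k)}$, as is the case for generic $L$. Then at $L$:
\begin{enumerate}
\item[(a)] the differentials $\D J_{is}$, $0\le s\le kd_i/h$, are linearly independent;
\item[(b)] the fields $X_{is}$, $0\le s<km_i/h$, are a basis of $\ker\D\J$;
\item[(c)] every admissible $P_p\ne0$, and every $Q+P_p$ with $p$ admissible and $\det(L+p\mathbf 1)\ne0$, has rank
$$
2\sum_{i=1}^\ell\lceil km_i/h\rceil .
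$$
\end{enumerate}
Thus $\J$ satisfies {\rm(L)} for every nonzero linear combination of the tensors of Theorem~\ref{thP}.
\end{theorem}
\begin{proof}
Let $V\in\ker\D\J$. By Lemma~\ref{glob}, $V=[L,Y]$ with $Y\in\G_+$. Since $V\in\G_k$, Lemma~\ref{loc} with $\nu=0$ gives $Y=Z+U$ with $Z\in\zL$ and $U\in\G_-$. Hence $Y=Z_+$ and $V\in\DD_L$. The opposite inclusion is involutivity, so $\ker\D\J=\DD_L$.

The top components $\nabla I_i(L_{(k)})$ are independent over $\K$. Therefore, for $\psi_i\in\K$,
\begin{equation}\label{deg}
\deg\sum_i\psi_i\nabla I_i(L)=\max_i(\deg\psi_i+km_i).
\end{equation}
Consider a finite sum $Z=\sum_i\sum_{s\ge0}a_{is}\phi_s\nabla I_i(L)$ with $[L,Z_+]=0$. By Lemma~\ref{glob}(b), $Z_+$ is a combination of the $\phi_s\nabla I_i(L)$ with $s<0$. So the expansion of $Z_-=Z-Z_+$ still contains every term of $Z$, and (\ref{deg}) yields
\begin{equation}\label{key}
a_{is}\ne0\quad\Longrightarrow\quad km_i-sh\le\deg Z_- .
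\end{equation}

If $\sum a_{is}X_{is}=0$, then (\ref{key}) and $\deg Z_-\le0$ show that $a_{is}=0$ for $sh<km_i$. With Theorem~\ref{thR}(a) this proves (b).

If $\sum a_{is}\D J_{is}=0$, then $[L,Z_+]=P_1Z=0$, and $Z_-\in\G_{-k-1}$ by (\ref{cot}). Now (\ref{key}) shows that $a_{is}=0$ for $sh\le kd_i$. This proves (a).

By Theorem~\ref{thR}(b), condition (L) holds at $L$ for the tensors in (c), so their rank is $2\dim\DD_L$. Finally, for fixed $p$ the inequality $\det(L+p\mathbf 1)\ne0$ holds generically, as one sees by adding a constant multiple of $\mathbf 1$ to $L$.
\end{proof}

\begin{corollary}[Conjecture of \cite{ADM}]
Let $n\ge2$, and consider $\gl(n)$ in symmetric form with $k=n-1$. The $n(n+1)/2$ coefficients $f_{js}$ with $j+s\le n-1$ obey the recurrence (\ref{tri}) with $S=2P_{Lin}$. They are independent and in involution. They make the extended Toda lattice Liouville integrable for each of $P$, $Q$ and $P_{Lin}$, all of rank $n(n-1)$.
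\end{corollary}
\begin{proof}
The coefficient of $\mu^j$ is an invariant of degree $d=n-j$, and $s\le(n-1)d/n$ means $s\le d-1$. Also $\lceil(n-1)m/n\rceil=m$ for $0\le m<n$. Apply Proposition~\ref{lin} and Theorems~\ref{thR} and~\ref{thL}.
\end{proof}

\subsection{Arbitrary bandwidths}
When $k$ is not regular, the level sets of $\J$ can be larger than the orbits of its flows. Additional integrals come from the invariants of the group of $\G_-$. Invariants of a Borel group play this role in finite dimension in~\cite{GS,ReS}. Rosenlicht's theorem~\cite{Ros} is used in the following form: if an algebraic group acts on an irreducible complex variety, the transcendence degree of the field of rational invariants is the codimension of a generic orbit.

\begin{theorem}\label{thN}
For every $\g$ and every $k\ge1$ there is a finite family $\F$ of real rational functions on $M_k$ such that $\ker\D\F=\DD_L$ at generic $L$. Thus $\J$ satisfies {\rm(N)} for every admissible $P_p\neq0$.
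\end{theorem}
\begin{proof}
For $r>k$ the space $M_k$ embeds in $\G_k/\G_{-r}$. The image of $\G_-$ in the endomorphisms of this quotient is the Lie algebra of a connected algebraic group $B_r$. This group is the product of the torus corresponding to $\mathfrak t$ and the unipotent group corresponding to $\G_{-1}$. Let $\mathcal X_r$ be the Zariski closure of $B_r\cdot M_k$ in the complexified quotient. It is irreducible and defined over $\R$.

Choose a real transcendence basis $\F_r$ of the rational invariants of $B_r$ on $\mathcal X_r$. Consider the smooth points of $\mathcal X_r$ at which the orbit has maximal dimension and the members of $\F_r$ are defined and have independent differentials. They form a dense open set $\mathcal X_r^\circ$. By Rosenlicht's theorem, $\ker\D\F_r$ is there the tangent space to the orbit. The set $\mathcal X_r^\circ$ is $B_r$-stable, so it meets $M_k$ in a nonempty Zariski open set. On that set the restrictions of $\F_r$ to $M_k$ satisfy
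$$
\ker\D\F_r=\mathcal E_r(L):=T_LM_k\cap\big([L,\G_-]+\G_{-r}\big).
$$
The spaces $\mathcal E_r(L)$ decrease with $r$. They contain $\DD_L$, because $[L,Z_+]=-[L,Z_-]$ for $Z\in\zL$.

Suppose that $L$ is everywhere regular and $V\in\bigcap_r\mathcal E_r(L)$. The space $[L,\G_-]$ is a submodule of the finitely generated $\R[[\lambda^{-1}]]$-module $\G_k$, and $\G_{k-ah}=\lambda^{-a}\G_k$. By Krull's intersection theorem, $V=[L,U]$ for some $U\in\G_-$. In particular $V\in\ker\D\J$, so Lemma~\ref{glob} gives $V=[L,Y]$ with $Y\in\G_+$. Then $Z=Y-U$ commutes with $L$ and $Y=Z_+$, so $V\in\DD_L$. By finite dimensionality, $\mathcal E_r(L)=\DD_L$ for large $r$.

Countably many proper algebraic subsets cannot cover $M_k$. So there is an everywhere regular $L^*\in M_k$ lying in all the $\mathcal X_r^\circ$. Fix $r$ with $\mathcal E_r(L^*)=\DD_{L^*}$ and let $\F=\F_r$. The spaces $\DD_L$ are spanned by the polynomial fields $X_{is}$. By semicontinuity of ranks, at generic $L$
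$$
\dim\ker\D\F\le\dim\DD_{L^*}\le\dim\DD_L .
$$
Together with $\DD_L\subset\ker\D\F$, this gives equality.
\end{proof}

For large $k$ the only integrals missing from $\J$ are Casimir functions.

\begin{theorem}\label{thlarge}
Let $k'\le k$ be a regular bandwidth, and let $p\ne0$ satisfy
$$
\deg p+N(k-k')\le k+1 .
$$
Then $\J$ satisfies {\rm(L$'$)} for $P_p$. In particular, whenever $k+1\ge N(h-1)$ the lattice is Liouville integrable on the generic symplectic leaves of $P_1$.
\end{theorem}
\begin{proof}
Let $L$ be generic and let $V=P_pF$ belong to $\ker\D\J$. Write $V=[L,Y]$ with $Y\in\G_+$, by Lemma~\ref{glob}. The second expression in (\ref{Pp}) gives
$$
[L,Y+(pF)_-]=p\,[L,F]^-\in\G_{\deg p-1}.
$$
By Lemma~\ref{loc} and the hypothesis, $Y+(pF)_-\in\zL+\G_-$. Hence $Y=Z_+$ for some $Z\in\zL$, and $V\in\DD_L$. The opposite inclusion is Theorem~\ref{thR}(b). For the last statement take $k'\equiv1\pmod h$ with $0\le k-k'\le h-1$.
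\end{proof}

\subsection{Some examples}
For $\gl(n)$ one has $m_i=0,\dots,n-1$, and the common rank in Theorem~\ref{thL} is $(k+1)n-k-\gcd(k,n)$. The schemes found in~\cite{ADM} for $n\le5$ contain the combinations $H_{11}-2H_{31}$, $H_{21}-3H_{41}$, $H_{31}-4H_{51}$ and $H_{11}-2H_{31}+2H_{51}$ of coefficients of powers of $\lambda$. They are explained by the passage to powers of $z$:
$$
\lambda^2+\lambda^{-2}=z^2-2,\quad\lambda^3+\lambda^{-3}=z^3-3z,\quad\lambda^4+\lambda^{-4}=z^4-4z^2+2 .
$$

For simple $\g$ and $\gcd(k,h)=1$, the symmetry $m_i\leftrightarrow h-m_i$ of the exponents shows that the rank is $(k+1)\ell$. For $E_8$ and $k=7$ the phase space has dimension $66$, the rank is $64$, and there are $34$ independent integrals in involution. For $E_8$ and $k=29$ these numbers are $248$, $240$ and $128$, and the system is bihamiltonian.

The last example shows that regularity cannot be dropped from Theorem~\ref{thL}. Take $G_2$, with short simple root $\alpha$, long simple root $\beta$, $h=6$ and $(d_1,d_2)=(2,6)$, and let $k=2$. The components of degrees $0,1,2$ have dimensions $2,3,2$, so $\dim M_2=7$. The component $L_{(2)}$ is a combination of $e_{\alpha+\beta}$ and $\lambda e_{-3\alpha-\beta}$. These two roots are linearly independent, so the torus contracts $L_{(2)}$ to zero and $J_{22}=\lambda^{-2}I_2(L_{(2)})=0$. Only the three functions $J_{10},J_{20},J_{21}$ remain, whereas (L) requires at least four. Since $\dim\DD_L\le3$, Theorem~\ref{thN} provides a rational integral independent of the spectral invariants.

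\section{Conclusions}
The third Poisson structure of~\cite{ADM} is the second member of a family that exists for every simple Lie algebra and gains one member each time the bandwidth grows by $h$. The coefficients of the spectral invariants in powers of $z$ form the recursion scheme of this family. For regular bandwidths they are complete for all its nonzero members, which settles the conjecture of~\cite{ADM} for all $n$. Every band lattice, in either form, is integrable at least in the noncommutative sense.

One point remains open. For each algebra not of type $A$, Theorems~\ref{thL} and~\ref{thlarge} leave out at most finitely many non-regular bandwidths. For these only Theorem~\ref{thN} is proved here, and it is not decided whether $\J$ is already complete on the generic symplectic leaves.

\section*{Appendix}
This appendix proves Lemma~\ref{loc}. Let $\mathcal O=\R[[t^{-1}]]$. For $L\in M_k$ the operator $T=t^{-k}\ad(\iota L)$ acts on the free module $\g\otimes\mathcal O$ and has rank at most $2N$. Let $v(L)$ be the least order of vanishing at $t=\infty$ of its $2N\times2N$ minors.

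If $L\in M_{k'}\subset M_k$ has regular $L_{(k')}$, then
$$
T=t^{k'-k}\big(\ad L_{(k')}(1)+O(t^{-1})\big),
$$
so $v(L)=2N(k-k')=2\nu$. The coefficients of the minors are polynomial functions on $M_k$. Hence $v(L)\le2\nu$ for generic $L\in M_k$. When $k'=k$, the computation gives $v(L)=0$ for every $L$ with regular $L_{(k)}$.

Assume now that $v(L)\le2\nu$. Then $T$ has rank $2N$, so $\zL$ is the centralizer of $L$. The nonzero invariant factors of $T$ are $t^{-c_1},\dots,t^{-c_{2N}}$, with $c_a\ge0$ and $\sum c_a=v(L)$. Since $T$ is skew for the nondegenerate form $\langle\cdot,\cdot\rangle$ on $\g$, these factors occur in equal pairs. Therefore $c_a\le\nu$ for all $a$.

Choose $\mathcal O$-bases $(u_a)$ and $(u_a')$ with $Tu_a=t^{-c_a}u_a'$ for $a\le2N$ and $Tu_a=0$ for $a>2N$. If $[L,U]\in\G_j$, then $T\iota U\in t^{j-k}(\g\otimes\mathcal O)$. So the first $2N$ coordinates of $\iota U$ lie in $t^{j-k+\nu}\mathcal O$, and
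$$
\iota U=Z'+U',\qquad[\iota L,Z']=0,\qquad U'\in t^{j-k+\nu}(\g\otimes\mathcal O).
$$
Finally $\g((t^{-1}))=\bigoplus_{b=0}^{h-1}t^b\,\iota\G$. The projection on the summand $b=0$ commutes with $\ad(\iota L)$ and does not increase the order of a pole. Applying it to $Z'$ and $U'$ gives $U\in\zL+\G_{j-k+\nu}$, as claimed.

\end{document}
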